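\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Confluent Cherednik algebras and Zhedanov algebras]
{Confluent Cherednik algebras and Zhedanov algebras: a short proof of the isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzocco attached confluent Cherednik algebras to the Painlev\'e equations and identified their spherical sub-algebras with confluent Zhedanov algebras modulo the Casimir. We give a short proof of this theorem, which treats all cases at once together with the Cherednik algebra of type $\check{C_1}C_1$. The proof uses no representation, and every computation is done in the text. It requires only $q^2\neq1$ and gives the value of the Casimir.

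For the first Painlev\'e equation the original proof was left conjectural. We show that in this case the statement must be amended, and we prove the amended statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Painlev\'e equations and the $q$-Askey scheme are both organised by confluence, and one algebra governs the top of both diagrams. This is the Cherednik algebra of type $\check{C_1}C_1$ \cite{Sa,NS}. For $q=1$ its centre is the ring of functions on the monodromy manifold of the sixth Painlev\'e equation \cite{O}. For generic $q$ its spherical sub-algebra is a quotient of the algebra which Zhedanov attached to the Askey--Wilson polynomials \cite{Z,K2}.

Mazzocco \cite{M} carried this picture down the confluence diagram. Her main result, \cite[Theorem 6.2]{M}, says that the spherical sub-algebra of each confluent Cherednik algebra is a confluent Zhedanov algebra with a fixed value of the Casimir.\footnote{Statement numbers and formulae refer to the arXiv text of \cite{M}. The journal version may differ.} Her proof goes case by case. The relations come from long computations which are omitted, and injectivity comes from embeddings into $2\times2$ matrices over a quantum torus. In the non-confluent case, Koornwinder's proof \cite{K2} combines the embedding theorem of \cite{K1} with an induction on leading terms. Terwilliger \cite{T} proved a universal version of that case, in a paper mostly devoted to injectivity.

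Our proof starts by placing all these algebras in one family.

\begin{df}\label{df:H}
Let $q\in\C^\star$ and $\eps,\lambda,\mu,\beta,\gamma,\delta,m\in\C$, and put $n=\lambda\mu$. We denote by $\cH$ the unital algebra with generators $X,W,T_0,T_1$ and relations
\begin{gather}
XW=WX=\eps,\qquad T_1\bar T_1=n,\qquad T_0\bar T_0=m,\label{H0}\\
T_1X+W\bar T_1=\beta=XT_1+\bar T_1W,\label{H1}\\
qT_0W+X\bar T_0=\delta=qWT_0+\bar T_0X,\label{H2}
\end{gather}
where $\bar T_1=\lambda+\mu-T_1$ and $\bar T_0=\gamma-T_0$. If $\lambda\neq\mu$, then $e=(T_1-\mu)/(\lambda-\mu)$ is an idempotent, and $e\cH e$ is called the \emph{spherical sub-algebra}.
\end{df}

The algebras of \cite{M} correspond to the rows of Table \ref{tab:H}, as we check in Proposition \ref{pr:rows} and Theorem \ref{th:I}. The condition $\lambda\neq\mu$ is also needed there, in order to define $e$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
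 &$\eps$&$\lambda$&$\mu$&$\beta$&$\gamma$&$m$&$\delta$\\ \hline
$VI$&$1$&$-ab$&$-1$&$-a-b$&$-1-cd/q$&$cd/q$&$-c-d$\\ \hline
$V$&$1$&$-ab$&$-1$&$-a-b$&$-1$&$0$&$-c$\\ \hline
$IV$&$0$&$b^2$&$-1$&$-b$&$-1$&$0$&$-c$\\ \hline
$III$&$1$&$-ab$&$-1$&$-a-b$&$0$&$0$&$1$\\ \hline
$III^{D_7}$&$1$&$0$&$-1$&$-a$&$0$&$0$&$1$\\ \hline
$III^{D_8}$&$1$&$0$&$-1$&$0$&$0$&$0$&$1$\\ \hline
$II$&$0$&$b^2$&$-1$&$0$&$-1$&$0$&$\sqrt q$\\ \hline
$I$&$0$&$-1$&$0$&$-1$&$0$&$0$&$\sqrt q$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The Cherednik algebra and its confluences; $a,b,c,d\in\C^\star$.}\label{tab:H}
\end{table}

\begin{df}[\cite{Z}]\label{df:Z}
Let $B,C_0,C_1,D_0,D_1\in\C$. The Zhedanov algebra $\cZ$ has generators $K_0,K_1,K_2$ and relations
\begin{align}
q^{\frac12}K_0K_1-q^{-\frac12}K_1K_0&=K_2,\label{Z1}\\
q^{\frac12}K_1K_2-q^{-\frac12}K_2K_1&=BK_1+C_0K_0+D_0,\label{Z2}\\
q^{\frac12}K_2K_0-q^{-\frac12}K_0K_2&=BK_0+C_1K_1+D_1.\label{Z3}
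\end{align}
Its Casimir is
\begin{align*}
\cC={}&q^{-\frac12}(1-q^2)K_0K_1K_2+qK_2^2+B(K_0K_1+K_1K_0)\\
&+qC_0K_0^2+q^{-1}C_1K_1^2+(1+q)D_0K_0+(1+q^{-1})D_1K_1.
\end{align*}
For $\cC_0\in\C$ we write $\cZ(\cC_0)$ for the quotient of $\cZ$ by the relation $\cC=\cC_0$. The confluent Zhedanov algebras of \cite{M} have $C_1=0$.
\end{df}

In Theorem \ref{th:main} we prove that, whenever $\lambda\neq\mu$ and $q^2\neq1$, the elements
$$
x=X+W,\qquad y=T_1T_0+\bar T_0\bar T_1
$$
give an isomorphism $\cZ(\cC_0)\to e\cH e$, $K_1\mapsto xe$, $K_0\mapsto ye$, with all constants explicit. This contains the six cases proved in \cite{M} (Corollary \ref{co:six}) and the theorem of \cite{K2}, without their assumption that $q$ is not a root of unity. The seventh case, $\cH_I$, was left conjectural in the proof in \cite{M} and is false as printed: one defining relation is missing, and $D_0$ has to be non-zero. Theorem \ref{th:I} is the corrected statement.

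Two observations make the proof short. The first is that $\cH e$ is a free $(\C[x],\C[y])$-bimodule on four elements. Multiplying them by $e$ gives a basis of $e\cH e$, and this settles surjectivity and injectivity together. The second is that the map $h\mapsto ehe$ sends $X$, $T_0$ and $WT_0$ to affine functions of the three generators of $e\cH e$. Each commutation relation in $e\cH e$ is therefore the image of an identity of lower degree in $\cH$, and the same holds for the cubic relation.

\begin{remark}
Several ingredients are taken from earlier work. The elements $x,y$ are those of \cite{K1}, and the third generator is, up to a scalar, that of \cite{IT,M}. Bases of the shape we obtain appear in \cite{K1,T}. The rewriting rules of Section \ref{se:first} are listed in \cite[\S2.3, \S4.1]{M}, and the diamond lemma is used in this subject in \cite{T}. Computing with $T+\bar T$ and $T\bar T$ as a trace and a determinant goes back to the classical Fricke identities. On the Zhedanov side, all confluences are treated as one family in \cite{CMR}. We have not found the two observations above in the literature. The only result we use without proof is the diamond lemma.
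\end{remark}

The plan is the following. Section \ref{se:background} contains two lemmas on quadratic elements. In Section \ref{se:first} we match Definition \ref{df:H} with the presentations in \cite{M} and find a basis of $\cH$. In Section \ref{se:spherical} we present $e\cH e$ by generators and relations for every $q$. In Section \ref{se:zhedanov} we deduce the isomorphism theorem and discuss $\cH_I$. The appendix recovers the Painlev\'e monodromy manifolds at $q=1$.

\section{Notation and background}\label{se:background}

We call an element $T$ of an algebra \emph{quadratic}, with conjugate $\bar T$, if $T+\bar T$ and $T\bar T$ are scalars. Then $T$ and $\bar T$ commute.

\begin{lm}\label{lm:trace}
If $S$ and $T$ are quadratic, then $ST+\bar T\bar S$ commutes with $S$.
\end{lm}

\begin{proof}
Since $[\bar S,\bar T]=[S,T]$, we have $ST+\bar T\bar S=TS+\bar S\bar T$. Moreover
$S(TS+\bar S\bar T)=STS+(S\bar S)\bar T=(ST+\bar T\bar S)S$.
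\end{proof}

The next lemma serves only to compare presentations.

\begin{lm}\label{lm:mirror}
Suppose that
$$
T+\bar T=t,\qquad T\bar T=\nu,\qquad PQ=QP=\kappa,\qquad TP+Q\bar T=\rho
$$
with scalars $t,\nu,\kappa,\rho$. If one of $\nu$, $\kappa$, $t\rho$ is non-zero, then $PT+\bar TQ=\rho$.
\end{lm}

\begin{proof}
Let $R=PT+\bar TQ-\rho$. Then
\begin{gather*}
TR=(\rho-Q\bar T)T+\nu Q-\rho T=0,\qquad
R\bar T=\nu P+\bar T(\rho-TP)-\rho\bar T=0,\\
RP=P(\rho-Q\bar T)+\kappa\bar T-\rho P=0.
\end{gather*}
Hence $\nu R=R\bar TT=0$ and $\kappa R=RPQ=0$. Also $R^2=-\rho R$, so that $t\rho R=-R(T+\bar T)R=0$.
\end{proof}

We use Bergman's diamond lemma \cite[Theorem 1.2]{B} in the following form. Suppose an algebra is defined by rules which replace certain two-letter words by combinations of smaller words, in the order by length and then lexicographically. Suppose that, whenever rules apply to both $uv$ and $vw$, the two resulting reductions of $uvw$ can be reduced to a common expression. Then the words to which no rule applies form a basis.

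\section{First properties of the confluent Cherednik algebras}\label{se:first}

\begin{prop}\label{pr:rows}
The Cherednik algebra of type $\check{C_1}C_1$ and the six algebras of \cite[Definition 1.1]{M} are the algebras $\cH$ given by the first seven rows of Table \ref{tab:H}.
\end{prop}

\begin{proof}
The defining relations in \cite{M} are \eqref{H0} and the left-hand equalities in \eqref{H1} and \eqref{H2}, up to two differences of form.

In rows $VI$, $V$ and $III$, relation \eqref{H1} is written there as $(T_1X+a)(T_1X+b)=0$. This is equivalent, because $T_1X$ is invertible and $ab(T_1X)^{-1}=W\bar T_1$. The same applies to the relation $(qT_0W+c)(qT_0W+d)=0$ in row $VI$.

In the three rows of type $III$, the definition in \cite{M} has $\delta=\sqrt q$. As $T_0^2=0$, dividing $T_0$ by $\sqrt q$ gives $\delta=1$, which is the normalisation of \cite[Table 1]{M}.

The right-hand equalities follow from Lemma \ref{lm:mirror}, applied to
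\begin{equation}\label{eq:TPQ}
(T,P,Q,\rho)=(T_1,X,W,\beta)\quad\text{and}\quad(T_0,qW,X,\delta).
\end{equation}
Indeed, in each of the seven rows either $\eps=1$, or both $n$ and $\gamma\delta$ are non-zero.
\end{proof}

\begin{prop}\label{pr:PBW}
The products $uw$, where $u\in\{1,X,W,X^2,W^2,\dots\}$ and $w$ is a possibly empty alternating word in $T_0,T_1$, form a basis of $\cH$.
\end{prop}

\begin{proof}
Order the letters so that $T_0,T_1>X,W$. For each choice in \eqref{eq:TPQ}, read the relations as the rules
$$
PQ\to\kappa,\quad QP\to\kappa,\quad T\bar T\to\nu,\quad TP\to\rho-Q\bar T,\quad \bar TQ\to\rho-PT,
$$
where $(\kappa,\nu)$ is $(\eps,n)$ or $(q\eps,m)$. These rewrite $XW$, $WX$, $T_i^2$, $T_iX$ and $T_iW$. No overlap involves both $T_0$ and $T_1$, and the overlaps $XWX$, $WXW$, $T^3$ are trivial. The overlaps $TPQ$ and $TTP$ are resolved by
\begin{gather*}
(TP)Q\to\rho Q-Q\bar TQ\to\rho Q-Q(\rho-PT)\to\kappa T\leftarrow T(PQ),\\
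\bar T(TP)\to\rho\bar T-\bar TQ\bar T\to\rho\bar T-(\rho-PT)\bar T\to\nu P\leftarrow(\bar TT)P.
\end{gather*}
The remaining two, $TQP$ and $TTQ$, follow by the symmetry $(T,P)\leftrightarrow(\bar T,Q)$ of the rules.
\end{proof}

\section{The spherical sub-algebra and the cubic relation}\label{se:spherical}

In this section $\lambda\neq\mu$, and $q\in\C^\star$ is arbitrary.

\subsection{Three generators}

Put $U=qWT_0$ and $\bar U=\bar T_0X$. By \eqref{H0} and \eqref{H2},
\begin{equation}\label{eq:U}
U+\bar U=\delta,\qquad U\bar U=q\eps m,\qquad XU=q\eps T_0,\qquad T_0\bar U=mX.
\end{equation}
The elements
$$
x=X+W,\qquad y=T_1T_0+\bar T_0\bar T_1,\qquad z=\bar T_1U+\bar UT_1
$$
commute with $T_1$, and hence with $e$. For $y$ and $z$ this is Lemma \ref{lm:trace}. For $x$, the difference of the two outer expressions in \eqref{H1} is $[T_1,x]$. In formulae which take place in $e\cH e$ we write $1,x,y,z$ for $e,xe,ye,ze$.

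For $h\in\cH$ define
$$
\br h=(\lambda-\mu)\,ehe .
$$
A factor $x$, $y$ or $z$ at either end of $h$ can be taken outside the bracket. A factor $T_1$ or $\bar T_1$ at either end can be replaced by $\lambda$ or $\mu$ respectively. Since $(\lambda-\mu)e=T_1-\mu=\lambda-\bar T_1$, we also have
\begin{equation}\label{eq:middle}
\br{gT_1h}=\mu\br{gh}+\br g\br h,\qquad
\br{g\bar T_1h}=\lambda\br{gh}-\br g\br h.
\end{equation}
Multiplying \eqref{H1} and the definitions of $x,y,z$ by $e$ on both sides, we find $\br1=\lambda-\mu$ and
\begin{equation}\label{eq:values}
\begin{aligned}
\br X&=\beta-\mu x,&\quad\br{T_0}&=y-\mu\gamma,&\quad\br U&=\lambda\delta-z,\\
\br W&=\lambda x-\beta,&\br{\bar T_0}&=\lambda\gamma-y,&\br{\bar U}&=z-\mu\delta.
\end{aligned}
\end{equation}

\subsection{A basis}

\begin{prop}\label{pr:basis}
The elements $x^iy^j$ and $x^izy^j$, $i,j\geq0$, form a basis of $e\cH e$.
\end{prop}

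\begin{proof}
Let $\cR=\C[x]\otimes\C[y]$ act on $\cH e$, with $x$ multiplying on the left and $y$ on the right. We claim that
\begin{equation}\label{eq:four}
e,\quad We,\quad T_0e,\quad WT_0e
\end{equation}
is an $\cR$-basis of $\cH e$.

For $k\ge0$, let $w_k=\cdots T_0T_1T_0$ be the alternating word of length $k$ which does not end in $T_1$. The other alternating words are the $w_kT_1$, and $\C+\C T_1=\C e\oplus\C(1-e)$. By Proposition \ref{pr:PBW}, the products $uw_ke$ therefore form a basis of $\cH e$, where $u$ runs over any basis of $\C[X,W]/(XW-\eps)$. This ring is $\C[x][W]/(W^2-xW+\eps)$, so we may take $u=x^i,\,x^iW$.

For $j\geq1$, the element $y^j$ is $(T_1T_0)^j+(T_0T_1)^j$ plus shorter words. Since $T_1e=\lambda e$, the elements $y^je$ and $T_0y^je$ equal $w_{2j}e$ and $w_{2j+1}e$ respectively, up to combinations of $w_ke$ with smaller $k$. We may thus replace the $w_ke$ by the elements $y^je$, $T_0y^je$ with $j\geq0$, and the claim follows.

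Left multiplication by $e$ is an $\cR$-linear projection of $\cH e$ onto $e\cH e$. Applying it to \eqref{eq:four} and using \eqref{eq:values}, we see that $e$ and $\br U$ generate $e\cH e$ over $\cR$. From $\bar T_1W=\beta-XT_1$ and $T_1T_0e=(y-\mu\bar T_0)e$ we get
$$
q^{-1}\br U=(\lambda-\bar T_1)WT_0e=\lambda WT_0e-\beta T_0e+(x-W)(y-\mu\gamma+\mu T_0)e .
$$
In the basis \eqref{eq:four}, the coefficient of $WT_0e$ is $\lambda-\mu\neq0$. So $e$ and $\br U=\lambda\delta e-ze$ are independent over $\cR$.
\end{proof}

\subsection{The relations}

Put $\theta=\mu+q^{-1}\lambda$ and
\begin{equation}\label{eq:omega}
\begin{gathered}
\omega_1=n\gamma\delta+qm\theta\beta,\qquad
\omega_2=\beta\delta+q\eps\theta\gamma,\qquad
\omega_3=\beta\gamma+\theta\delta,\\
\omega_4=\theta\beta\gamma\delta+\eps n\gamma^2+q^{-1}n\delta^2+m\beta^2+\eps m(\lambda-\mu)(q^{-1}\lambda-q\mu).
\end{gathered}
\end{equation}

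\begin{prop}\label{pr:relations}
In $e\cH e$ we have the commutation relations
\begin{align}
qyx-xy&=(q-1)\bigl(\omega_3-(1+q^{-1})z\bigr),\label{R1}\\
qxz-zx&=(q-1)\bigl(\omega_2-(q+1)\eps y\bigr),\label{R2}\\
qzy-yz&=(q-1)\bigl(\omega_1-(q+1)mnx\bigr),\label{R3}
\end{align}
and the cubic relation $\Phi=0$, where
\begin{equation}\label{R4}
\Phi=yxz+z^2+q\eps y^2+q^{-1}mnx^2-\omega_3z-\omega_2y-q^{-1}\omega_1x+\omega_4 .
\end{equation}
\end{prop}

\begin{proof}
We first prove four identities in $\cH$:
\begin{align}
qT_0x-xT_0&=(q-1)\bigl(\gamma X-\delta+(1+q^{-1})U\bigr),\label{I1}\\
qxU-Ux&=(q-1)\bigl(\delta W+(q+1)\eps T_0-\eps\gamma\bigr),\label{I2}\\
qUy-yU&=(q-1)\bigl(\delta T_1T_0+qmW\bar T_1-mT_1X\bigr),\label{I3}\\
yxU&=T_1T_0x(\delta-\bar U)+q\eps\bar T_0\bar T_1T_0+\beta\bar T_0U-\bar UT_1U.\label{I4}
\end{align}
Relations \eqref{H2} say that $qT_0W=XT_0+\delta-\gamma X$ and $T_0X=U-\delta+\gamma X$, which gives \eqref{I1}. Multiplying \eqref{I1} by $W$ on the left and using $WU=xU-q\eps T_0$ gives \eqref{I2}. By \eqref{eq:U} and $\bar T_1W=\beta-XT_1$,
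$$
Uy=UT_1T_0+qmW\bar T_1,\qquad
yU=T_1(\delta T_0-mX)+qm\beta-q(\delta-U)T_1T_0,
$$
and \eqref{I3} follows on substituting $\beta=T_1X+W\bar T_1$. For \eqref{I4}, write $yxU=T_1T_0xU+\bar T_0\bar T_1XU+\bar T_0\bar T_1WU$, and use $XU=q\eps T_0$ and $\bar T_0\bar T_1W=\beta\bar T_0-\bar UT_1$.

Now take brackets. By \eqref{eq:values}, the identities \eqref{I1}--\eqref{I3} become
\begin{align*}
q(y-\mu\gamma)x-x(y-\mu\gamma)&=(q-1)\bigl[\gamma(\beta-\mu x)-(\lambda-\mu)\delta+(1+q^{-1})(\lambda\delta-z)\bigr],\\
qx(\lambda\delta-z)-(\lambda\delta-z)x&=(q-1)\bigl[\delta(\lambda x-\beta)+(q+1)\eps(y-\mu\gamma)-(\lambda-\mu)\eps\gamma\bigr],\\
q(\lambda\delta-z)y-y(\lambda\delta-z)&=(q-1)\bigl[\lambda\delta(y-\mu\gamma)+qm\mu(\lambda x-\beta)-m\lambda(\beta-\mu x)\bigr].
\end{align*}
These are \eqref{R1}--\eqref{R3}. In the bracket of \eqref{I4} the terms $\lambda\delta yx$ cancel, leaving
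\begin{equation}\label{eq:yxz}
yxz=n\gamma\delta x+\lambda\br{T_0x\bar U}-q\eps\br{\bar T_0\bar T_1T_0}-\beta\br{\bar T_0U}+\br{\bar UT_1U}.
\end{equation}
For the first bracket here, multiply \eqref{I1} by $\bar U$ on the right and use \eqref{eq:U}. For the third, use $\bar T_0U=\gamma U-\delta T_0+mX$. For the other two, use \eqref{eq:middle}. The results are
\begin{align*}
\br{T_0x\bar U}&=q^{-1}mx(\beta-\mu x)+(1-q^{-1})\bigl[\gamma\delta(\beta-\mu x)-q\eps\gamma(y-\mu\gamma)\\
&\hspace{48mm}-\delta(z-\mu\delta)+(q+1)\eps m(\lambda-\mu)\bigr],\\
\br{\bar T_0\bar T_1T_0}&=\lambda m(\lambda-\mu)-(\lambda\gamma-y)(y-\mu\gamma),\\
\br{\bar T_0U}&=\gamma(\lambda\delta-z)-\delta(y-\mu\gamma)+m(\beta-\mu x),\\
\br{\bar UT_1U}&=q\eps\mu m(\lambda-\mu)+(z-\mu\delta)(\lambda\delta-z).
\end{align*}
Insert these in \eqref{eq:yxz} and note that $\lambda+\mu-(1-q^{-1})\lambda=\theta$. The quadratic part of the right-hand side is $-z^2-q\eps y^2-q^{-1}mnx^2$. The coefficients of $z,y,x,1$ are $\omega_3,\omega_2,q^{-1}\omega_1,-\omega_4$. Thus $\Phi=0$.
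\end{proof}

\begin{theorem}\label{th:presentation}
For every $q\in\C^\star$, the algebra $e\cH e$ is presented by the generators $x,y,z$ and the relations \eqref{R1}--\eqref{R3} and $\Phi=0$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the algebra with this presentation. By Proposition \ref{pr:relations} it maps to $e\cH e$. By Proposition \ref{pr:basis} it suffices to show that $\mathcal S$ equals its subspace
$$
M=(\C[x]+\C[x]z)\,\C[y].
$$
Let $L=\C[x]+\C[x]y+\C[x]z\subset M$. Relations \eqref{R1} and \eqref{R2} give $yx,zx\in L$. Hence $Lx\subset L$, and so $L$ contains $y\C[x]$ and $z\C[x]$. By \eqref{R3} we have $yz\in M$. Eliminating $yx$ from $\Phi=0$ by \eqref{R1} gives $q^{-2}z^2+q^{-1}xyz\in M$, so $z^2\in M$. Therefore $Lz\subset M$, and
$$
yM+zM\subset(L+Lz)\,\C[y]\subset M.
$$
As $xM\subset M$ too, $M$ is a left ideal containing $1$.
\end{proof}

\section{Confluent Zhedanov algebras}\label{se:zhedanov}

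In this section $q^2\neq1$.

\subsection{The isomorphism theorem}

\begin{theorem}\label{th:main}
Let $\lambda\neq\mu$. With the $\omega_i$ as in \eqref{eq:omega}, put
\begin{equation}\label{eq:constants}
\begin{gathered}
B=\frac{(q-1)^2}{q}\,\omega_3,\qquad C_0=(q-q^{-1})^2\eps,\qquad C_1=(q-q^{-1})^2mn,\\
D_0=-\frac{(q-1)^2(q+1)}{q^2}\,\omega_2,\qquad D_1=-\frac{(q-1)^2(q+1)}{q^2}\,\omega_1,\\
\cC_0=\frac{(q-1)^2}{q}\,\omega_3^2-(q-q^{-1})^2\omega_4 .
\end{gathered}
\end{equation}
Then the following assignment is an algebra isomorphism $\cZ(\cC_0)\to e\cH e$:
\begin{equation}\label{eq:iso}
K_0\mapsto y,\qquad K_1\mapsto x,\qquad K_2\mapsto q^{-\frac12}(q-1)\bigl(\omega_3-(1+q^{-1})z\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Since $q^2\neq1$, \eqref{eq:iso} is an invertible change of generators in the free algebra. We show that it turns the relations of $\cZ(\cC_0)$ into those of Theorem \ref{th:presentation}.

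Relation \eqref{Z1} becomes \eqref{R1}. The left-hand sides of \eqref{Z2} and \eqref{Z3} become
$$
Bx-(1-q^{-2})(qxz-zx)\quad\text{and}\quad By-(1-q^{-2})(qzy-yz),
$$
so these two relations become \eqref{R2} and \eqref{R3}.

Put $k=\omega_3-(1+q^{-1})z$, so that $xy=qyx-(q-1)k$ by \eqref{R1}. The first three terms of $\cC$ add up to
\begin{multline*}
\frac{(q-1)^2}{q}\Bigl[-(q+1)yxk+qk^2+\omega_3\bigl((q+1)yx-(q-1)k\bigr)\Bigr]\\
=\frac{(q-1)^2}{q}\,\omega_3^2+(q-q^{-1})^2(yxz+z^2-\omega_3z).
\end{multline*}
The other four add up to $(q-q^{-1})^2(q\eps y^2+q^{-1}mnx^2-\omega_2y-q^{-1}\omega_1x)$. Hence $\cC-\cC_0=(q-q^{-1})^2\Phi$.
\end{proof}

\begin{cor}\label{co:six}
The statement of \cite[Theorem 6.2]{M} holds for $\cH_V$, $\cH_{IV}$, $\cH_{III}$, $\cH_{III^{D_7}}$, $\cH_{III^{D_8}}$ and $\cH_{II}$, for all $q$ with $q^2\ne1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{th:main} and Proposition \ref{pr:rows}. The $\omega_i$ are listed in Table \ref{tab:omega}. Inserted in \eqref{eq:constants}, they give $C_1=0$ and exactly the values of $B,C_0,D_0,D_1$ in \cite[Table 1]{M}.

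The idempotent and the map are also those of \cite{M}. Our $x$ is called $X_1$ there, and our $y$ is $i\sqrt{ab}\,X_2$. Here $ab$ is to be read as $-b^2$ in cases $IV$ and $II$, and the scalar factor is to be omitted in cases $III^{D_7}$ and $III^{D_8}$. The image of $K_2$ is then forced by \eqref{Z1}.\footnote{Its constant term is $\frac{\sqrt q}{q-1}B$. The denominator $1+q$ at this place in \cite{M} is a misprint.}
\end{proof}

\begin{table}[h]
\small
\begin{tabular}{|c||c|c|c|c|}\hline
 &$\omega_1$&$\omega_2$&$\omega_3$&$\omega_4$\\ \hline
$V$&$abc$&$(a+b)c+ab+q$&$a+b+c+abc/q$&$ab+ac+bc+abc(a+b+c)/q$\\ \hline
$IV$&$-b^2c$&$bc$&$b+c-b^2c/q$&$bc-b^2c(b+c)/q$\\ \hline
$III$&$0$&$-a-b$&$-1-ab/q$&$ab/q$\\ \hline
$III^{D_7}$&$0$&$-a$&$-1$&$0$\\ \hline
$III^{D_8}$&$0$&$0$&$-1$&$0$\\ \hline
$II$&$b^2\sqrt q$&$0$&$(b^2-q)/\sqrt q$&$-b^2$\\ \hline
$I$&$0$&$-\sqrt q$&$-1/\sqrt q$&$0$\\ \hline
\end{tabular}
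\vspace{2mm}
\caption{The constants \eqref{eq:omega} in the confluent cases.}\label{tab:omega}
\end{table}

\subsection{The algebra $\cH_I$}\label{suse:I}

In \cite[Definition 1.3]{M}, the algebra $\cH_I$ has generators $V_0,\check V_0,V_1,\check V_1$ and relations
\begin{equation}\label{eq:printed}
\begin{gathered}
V_1^2=V_0(V_0+1)=\check V_0(\check V_0+1)=\check V_1(\check V_1+1)=0,\\
\sqrt q\,\check V_1V_1V_0=\check V_0+1,\qquad V_0\check V_0=0.
\end{gathered}
\end{equation}
Put $f=1+\check V_1$ and $p=1+V_0$. The spherical sub-algebra is taken there with respect to $f$, and its first two generators are $\hat X_1=fV_1f$ and $\hat X_2=fpf$. They are asserted in \cite[\S4.7]{M} to satisfy
\begin{equation}\label{eq:weyl}
q\hat X_2\hat X_1-\hat X_1\hat X_2=-(q-1)\sqrt q\,f .
\end{equation}
However, \eqref{eq:printed} has the one-dimensional representation $V_0=V_1=\check V_1=0$, $\check V_0=-1$, in which \eqref{eq:weyl} fails. What is missing is the confluent form of the identity $\sqrt q\,\check V_0=V_0^{-1}V_1^{-1}\check V_1^{-1}$ of the Cherednik algebra, namely
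\begin{equation}\label{eq:missing}
\sqrt q\,\check V_0=(V_0+1)V_1(\check V_1+1).
\end{equation}
From now on, $\cH_I$ denotes the algebra defined by \eqref{eq:printed} and \eqref{eq:missing}.

\begin{theorem}\label{th:I}
The algebra $\cH_I$ is isomorphic to the algebra $\cH$ given by the last row of Table \ref{tab:H}, and $f\cH_If\simeq e\cH e$. Consequently $f\cH_If\simeq\cZ(\cC_0)$ with
$$
B=-\frac{(q-1)^2}{q^{3/2}},\quad D_0=\frac{(q-1)^2(q+1)}{q^{3/2}},\quad C_0=C_1=D_1=0,\quad \cC_0=\frac{(q-1)^2}{q^2}.
$$
\end{theorem}

\begin{proof}
Write $s=\sqrt q$ and $N=V_1$, and let a bar over an idempotent denote its complement. Eliminate $\check V_0$ by \eqref{eq:missing}. Then $\cH_I$ is generated by the idempotents $f,p$ and an element $N$ with $N^2=0$, subject to the single relation
\begin{equation}\label{eq:A}
s\bar fN\bar p-s^{-1}pNf=1.
\end{equation}
Indeed, the other two relations involving $\check V_0$ then follow from $\bar pp=f\bar f=0$. Lemma \ref{lm:mirror}, with $(T,P,Q)=(\bar f,sN\bar p,-s^{-1}pN)$ and $(p,-s^{-1}Nf,s\bar fN)$, gives
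\begin{equation}\label{eq:BC}
sN\bar p\bar f-s^{-1}fpN=1,\qquad s\bar p\bar fN-s^{-1}Nfp=1.
\end{equation}
Set
$$
X=fp,\qquad W=\bar p\bar f,\qquad T_0=N,\qquad T_1=-e,\qquad\text{where } e=-s^{-1}pNf=-\check V_0 .
$$
Then \eqref{H0} holds, and \eqref{eq:BC} is \eqref{H2}. We have $\bar e=s\bar fN\bar p$, so multiplying \eqref{eq:BC} by $f,\bar f,p,\bar p$ gives
$$
Xe=f,\qquad\bar eW=\bar f,\qquad eX=p,\qquad W\bar e=\bar p .
$$
This proves \eqref{H1}.

Conversely, in $\cH$ put $f=Xe$, $p=eX$ and $N=T_0$. By \eqref{H1} we have $1-f=\bar eW$ and $1-p=W\bar e$. As $XW=WX=0$, it follows that $f$ and $p$ are idempotents, and that $fp=X$ and $\bar p\bar f=W$. By \eqref{H2} we have $XNX=-sX$ and $sWNW=W$. Hence
$$
-s^{-1}pNf=eXe=e,\qquad s\bar fN\bar p=\bar eW\bar e=\bar e,
$$
which gives \eqref{eq:A}. The two substitutions are inverse to each other.

Finally, $fe=f$ and $ef=e$. So $h\mapsto fh$ is an algebra isomorphism $e\cH e\to f\cH f$, with inverse $h\mapsto eh$. Now apply Theorem \ref{th:main}.
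\end{proof}

This isomorphism sends $xe$ to $fx=\hat X_2$, and $ze=\br{\bar U}=eNf$ to $\hat X_1$. Thus \eqref{R2} is exactly \eqref{eq:weyl}.

\begin{remark}
The algebra $\cZ_I$ of \cite{M} has $B\neq0$ and $C_0=C_1=D_0=D_1=0$. With these constants, no map $K_0\mapsto\kappa\hat X_2$, $K_1\mapsto\hat X_1$, $\kappa\in\C$, is an isomorphism $\cZ_I(\cC_0)\to f\cH_If$.

Suppose one were. By \eqref{eq:weyl}, $K_2$ would be a scalar $k$ in $\cZ_I(\cC_0)$, and $B=(s-s^{-1})k$ by \eqref{Z2}. Then \eqref{Z1} reduces $\cC$ to $k^2$. So $\cC_0=k^2$, and $(K_0,K_1,K_2)=(k/(s-s^{-1}),1,k)$ is a one-dimensional representation of $\cZ_I(\cC_0)$. But $e\cH e$ has no such representation. In one, \eqref{R2} and \eqref{R3} would give $z\neq0$ and $y=0$. Then \eqref{R1} would give $(1+q^{-1})z=\omega_3$, while $\Phi=0$ would give $z=\omega_3$.

Omitting \eqref{eq:missing} does not rescue the statement. The representation given after \eqref{eq:weyl}, together with \eqref{Z3}, forces $\kappa=0$. The image of the map is then commutative, whereas its target has the non-commutative quotient $f\cH_If$.
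\end{remark}

\appendix
\section{The Painlev\'e monodromy manifolds}

Theorem \ref{th:presentation} and the isomorphism $f\cH_If\simeq e\cH e$ also hold for $q=1$. In that case \eqref{R1}--\eqref{R3} say that $x,y,z$ commute, so
$$
e\cH e=\C[x,y,z]/(\Phi).
$$
We compare these surfaces with the monodromy manifolds of \cite{PS}, in the form listed in the appendix of \cite{M}.

In rows $V$, $IV$, $III$ and $II$ we have $m=0$ and $n\neq0$. Put
$$
(x_1,x_2,x_3)=\Bigl(\frac z{\sqrt n},\frac y{\sqrt n},x\Bigr),\qquad
(G_1,G_2,G_3,G_\infty)=\Bigl(\frac{\lambda+\mu}{\sqrt n},\frac\beta{\sqrt n},\gamma,\delta\Bigr).
$$
Then $\Phi/n$ equals
\begin{multline*}
x_1x_2x_3+x_1^2+\eps x_2^2-(G_1G_\infty+G_2G_3)x_1-(G_2G_\infty+\eps G_1G_3)x_2\\
-G_3G_\infty x_3+G_\infty^2+\eps G_3^2+G_1G_2G_3G_\infty .
\end{multline*}
This is the $PV$ cubic for $\eps=1$ and the $PIV$ cubic for $\eps=0$. It is the $PIII$ cubic for $\eps=1$, $G_3=0$. For $\eps=0$, $G_2=0$ it is the $PII$ cubic, after exchanging the indices $2$ and $3$.

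Rows $III^{D_7}$ and $III^{D_8}$ give $xyz+z^2+y^2+z+ay$ and $xyz+z^2+y^2+z$, which are the $PIII^{D_7}$ and $PIII^{D_8}$ cubics.

Row $I$ gives $xyz+z^2+z+y=0$. With $w=-(xy+z+1)$ this equation reads $y=zw$. Eliminating $y$ leaves the $PI$ cubic $xzw+z+w+1=0$.

\end{document}
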